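\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}

\title{An elementary proof of Siegel's theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a finitely generated submodule of a Drinfeld module of generic characteristic contains only finitely many points that are $S$-integral with respect to a given point. The proof uses neither heights nor diophantine approximation, and it needs no hypothesis on the infinite places. It also bounds the number of integral points independently of the given point.
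\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Siegel's theorem of 1929 \cite{Siegel} says that an affine curve over a number field has finitely many integral points if it has positive genus or at least three points at infinity. In characteristic $p$ the Frobenius map gives counterexamples: if $x$ and $1-x$ are nonconstant $S$-units, then so are $x^{p^n}$ and $1-x^{p^n}$ for all $n$. Ghioca and Tucker conjectured in \cite[Conjecture~5.5]{GT08} that finiteness nevertheless holds for a Drinfeld module $\phi$ of generic characteristic. That is, a finitely generated $\phi$-submodule $\Gamma$ of $\mathbb{G}_a$ should have only finitely many points that are $S$-integral with respect to a given point $\alpha$.

In \cite[Theorem~2.4]{GT07} they proved this for ground fields with a single infinite place. Their proof combines an induction on the rank of $\Gamma$, involving local canonical heights, with lower bounds for linear forms in Drinfeld logarithms. At infinite places those bounds are due to Bosser \cite{Bosser}; at finite places they are assumed without proof \cite[Statement~3.2]{GT07}. Coccia and Ghioca \cite{CG} removed the restriction on the infinite places by finding a new induction. They kept the rest of the argument, including the lower bounds.

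Here we prove the full conjecture (Theorem~\ref{Siegel}) without any of these tools, and we obtain an explicit count (Theorem~\ref{count}). The idea is as follows. In each coset of $\phi_{t^2}(\Gamma)$, dividing by $t^2$ turns points integral with respect to $\alpha$ into points $\delta$ integral with respect to every point of a translate of the $t^2$-torsion. Regard the field containing these points as a vector space over its subfield of $m$-th powers, for a suitable power $m$ of $p$. Since there are finitely many $S$-units modulo $m$-th powers, each point of the translate sees the points $\delta$ in only finitely many directions. But the $t^2$-torsion does not lie on a line, and a point is determined by its directions from three noncollinear points.

Several of these ideas have earlier sources. Division within the cosets of a subgroup of finite index goes back to Siegel. Sorting units into classes modulo $p$-th powers is a familiar way to treat unit equations in characteristic $p$; see Voloch \cite{Vol98}. The closest work in method is that of Carney, Hindes and Tucker \cite{CHT}, who prove a characteristic $p$ version of Silverman's theorem \cite{Silverman} on integral points in one forward orbit of a non-isotrivial rational map. They pull the given point back by a high iterate and show, by equidistribution on the Berkovich line, that the fiber is a non-isotrivial set. They then apply the theorem of Wang \cite{Wang} and Voloch \cite{Vol95} that the complement in $\mathbb{P}^1$ of such a set has finitely many integral points. We follow the same plan, coset by coset. The identity \eqref{identity} takes the place of equidistribution, and Lemma~\ref{directions} gives a direct proof of the case of the Wang--Voloch theorem that we need. No result from these papers is used in the proof.

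Section~\ref{notation} fixes the notation and states the results, and Section~\ref{proof} contains the proofs.

\section{Notation}\label{notation}

\subsection{Drinfeld modules}
Let $q$ be a power of a prime $p$, let $A=\Fq[t]$, and let $K$ be a finite extension of $\Fq(t)$, not necessarily separable. Let $\Ksep\subset\Kbar$ be its separable and algebraic closures. A Drinfeld module $\phi$ over $K$, of generic characteristic and rank $d\ge 1$, is given by a polynomial
$$\phi_t(X)=tX+a_1X^q+\dots+a_dX^{q^d}\in K[X],\qquad a_d\ne 0.$$
For $Q=\sum c_jt^j\in A$ we put $\phi_Q=\sum c_j\phi_t^{\circ j}$, where $\phi_t^{\circ j}$ is the $j$-th iterate. The additive polynomials $\phi_Q$ make $K$ and $\Kbar$ into $A$-modules, whose submodules are called \emph{$\phi$-submodules}.

For $Q\ne 0$, the polynomial $\phi_Q$ has degree $q^{d\deg Q}$ and constant derivative $Q$. Hence $\phi_Q(X)-c$ is separable for every $c\in K$. In particular, the kernel $\phi[Q]$ of $\phi_Q$ on $\Kbar$ is a $\phi$-submodule with $q^{d\deg Q}$ elements, and it lies in $\Ksep$.

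\subsection{Valuations and powers}
For a finite extension $L$ of $K$, we write $M_L$ for its set of places and $|\cdot|_w$ for an absolute value at $w\in M_L$. The normalization plays no role. Given a finite set $T\subset M_L$, the group of \emph{$T$-units} consists of the $x\in L^*$ with $|x|_w=1$ for all $w\notin T$.

Fix a power $m$ of $p$ such that $t$ is not an $m$-th power in $K$. Any power of $p$ exceeding the order of some pole of $t$ will do, and $m=p$ works when $K/\Fq(t)$ is separable. Since $m$ is a power of $p$, the set
$$F:=\{x^m : x\in\Ksep\}$$
is a subfield of $\Ksep$. Moreover $t\notin F$, because the $m$-th root of $t$ is purely inseparable over $K$ and does not lie in $K$.

\subsection{Integrality}
We use the notion of integrality from \cite{GT07}.

\begin{definition}\label{integral}
Let $S\subset M_K$ be finite and let $\alpha,\gamma\in K$. Then $\gamma$ is \emph{$S$-integral with respect to $\alpha$} if, at each $v\in M_K\setminus S$,
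\begin{itemize}
\item $|\alpha|_v\le 1$ implies $|\gamma-\alpha|_v\ge 1$; and
\item $|\alpha|_v>1$ implies $|\gamma|_v\le 1$.
\end{itemize}
\end{definition}

This property persists when $S$ is enlarged. The main result is the following.

\begin{theorem}\label{Siegel}
Let $\Gamma\subset K$ be a finitely generated $\phi$-submodule, let $\alpha\in K$, and let $S\subset M_K$ be finite. Then only finitely many points of $\Gamma$ are $S$-integral with respect to $\alpha$.
\end{theorem}

As $K$ is arbitrary, the case of $\Gamma\subset\Kbar$ and $\alpha\in\Kbar$ follows by passing to a finite extension. The proof also gives a bound that does not involve $\alpha$.

\begin{theorem}\label{count}
In Theorem~\ref{Siegel}, suppose that $\gamma_1,\dots,\gamma_r$ generate $\Gamma$ and that $S$ contains all poles of $t,a_1,\dots,a_d,\gamma_1,\dots,\gamma_r$. Then at most
$$q^{2r}\,m^{3q^{6d}|S|}$$
points of $\Gamma$ are $S$-integral with respect to $\alpha$.
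\end{theorem}

If $\beta\in K$ is not torsion, then $Q\mapsto\phi_Q(\beta)$ is injective. So the cyclic case of Theorem~\ref{Siegel} gives the analog of Silverman's theorem stated in \cite[Theorem~2.5]{GT07}.

\begin{cor}\label{Silverman}
Let $\alpha,\beta\in K$ with $\beta$ not torsion, and let $S\subset M_K$ be finite. Then $\phi_Q(\beta)$ is $S$-integral with respect to $\alpha$ for only finitely many $Q\in A$.
\end{cor}

\section{Proofs of the main results}\label{proof}

We begin with a standard fact about units.

\begin{fact}\label{units}
Let $L/K$ be a finite extension, let $T\subset M_L$ be finite, and let $U$ be the group of $T$-units. Then $[U:U^m]\le m^{|T|}$.
\end{fact}

\begin{proof}
Taking orders at the places of $T$ gives a homomorphism $U\to\mathbb{Z}^{T}$, whose image is free of rank at most $|T|$. Its kernel is the multiplicative group of the finite constant field of $L$, in which every element is an $m$-th power.
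\end{proof}

The next lemma says that the $t^2$-torsion does not lie on a line over $F$.

\begin{lemma}\label{torsion}
There are $\lambda,\mu\in\phi[t^2]$ that are linearly independent over $F$.
\end{lemma}

\begin{proof}
Choose $\eta\in\phi[t^2]\setminus\phi[t]$. Evaluating $\phi_t(X)=tX\prod_{0\ne\nu\in\phi[t]}(1-X/\nu)$ at $\eta$ gives
\begin{equation}\label{identity}
t=\frac{\phi_t(\eta)}{\eta}\prod_{0\ne\nu\in\phi[t]}\frac{\nu}{\nu-\eta}.
\end{equation}
Each fraction on the right is a quotient of two nonzero elements of $\phi[t^2]$. Since $t\notin F$, one of these quotients is not in $F$.
\end{proof}

Next, a point is determined by its directions from three noncollinear points.

\begin{lemma}\label{directions}
Let $\xi_0,\xi_1,\xi_2\in\Ksep$ be such that $\xi_1-\xi_0$ and $\xi_2-\xi_0$ are linearly independent over $F$. If $x,y\in\Ksep\setminus\{\xi_0,\xi_1,\xi_2\}$ satisfy
$$\frac{y-\xi_i}{x-\xi_i}\in F\qquad\text{for } i=0,1,2,$$
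then $x=y$.
\end{lemma}

\begin{proof}
Subtracting $1$ gives $(y-x)/(x-\xi_i)\in F$. If $x\ne y$, then all three elements $x-\xi_i$ lie in the one-dimensional $F$-vector space $(y-x)F$. So do their differences $\xi_1-\xi_0$ and $\xi_2-\xi_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Siegel} and~\ref{count}]
After enlarging $S$, we may assume that it satisfies the hypothesis of Theorem~\ref{count}. Then all coefficients of every $\phi_Q$, and hence all points of $\Gamma$, are integral at each place outside $S$.

Put $f=\phi_{t^2}$. The module $\Gamma/f(\Gamma)$ is a quotient of $(A/t^2A)^r$, so $f(\Gamma)$ has at most $q^{2r}$ cosets in $\Gamma$. Fix one coset $\gamma_0+f(\Gamma)$ and let
$$\Delta=\{\delta\in\Gamma : \gamma_0+f(\delta)\text{ is $S$-integral with respect to }\alpha\}.$$
It suffices to prove that $|\Delta|\le m^{3q^{6d}|S|}$.

Take $\lambda,\mu$ from Lemma~\ref{torsion}, and choose $\xi_0\in\Ksep$ with $\gamma_0+f(\xi_0)=\alpha$. Put $\xi_1=\xi_0+\lambda$ and $\xi_2=\xi_0+\mu$, so that $\gamma_0+f(\xi_i)=\alpha$ for $i=0,1,2$. Let $L=K(\xi_0,\lambda,\mu)\subset\Ksep$, let $T$ be the set of places of $L$ above $S$, and let $U$ be the group of $T$-units. We claim that
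\begin{equation}\label{distance}
|\delta-\xi_i|_w=\max(1,|\xi_i|_w)\qquad\text{for all $\delta\in\Delta$, $w\in M_L\setminus T$ and $i=0,1,2$.}
\end{equation}
If $|\xi_i|_w>1$, this follows from $|\delta|_w\le 1$. If $|\xi_i|_w\le 1$, then $|\alpha|_w=|\gamma_0+f(\xi_i)|_w\le 1$, and Definition~\ref{integral} gives
$$1\le|\gamma_0+f(\delta)-\alpha|_w=|f(\delta-\xi_i)|_w\le|\delta-\xi_i|_w\le 1.$$
Here $|f(z)|_w\le|z|_w$ whenever $|z|_w\le 1$, because $f$ has $w$-integral coefficients and no constant term. This proves \eqref{distance}.

The right side of \eqref{distance} is nonzero and does not depend on $\delta$. So, for each $i$, the elements $\delta-\xi_i$ with $\delta\in\Delta$ lie in a single coset of $U$ in $L^*$. By Fact~\ref{units}, they fall into at most $m^{|T|}$ classes modulo $(L^*)^m$. Since $(L^*)^m\subset F$, Lemma~\ref{directions} shows that the map
$$\Delta\longrightarrow\bigl(L^*/(L^*)^m\bigr)^3,\qquad
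\delta\longmapsto(\delta-\xi_0,\ \delta-\xi_1,\ \delta-\xi_2)$$
is injective. Hence $|\Delta|\le m^{3|T|}$, which proves Theorem~\ref{Siegel}.

Finally, each of $\xi_0,\lambda,\mu$ is a root of a polynomial of degree $q^{2d}$ over $K$. Thus $|T|\le[L:K]\,|S|\le q^{6d}|S|$, which proves Theorem~\ref{count}.
\end{proof}

\begin{remark}
Generic characteristic enters through the separability of $\phi_Q$ and through the nonconstant element $t$ on the left of \eqref{identity}. The hypothesis cannot be dropped: Theorem~\ref{Siegel} fails for $\phi_t(X)=X^q$, as noted in \cite{CG}. Nor can $t^2$ be replaced by $t$ in Lemma~\ref{torsion}, since in rank one $\phi[t]$ is a line over $\Fq$.
\end{remark}

\end{document}
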